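\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pa}{\partial}
\newcommand{\pp}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbf t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[A Short Proof of Local Rigidity]{A Short Proof of the Local Rigidity of Bergman Logarithmic Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Shi proved that the invariant metric on a polarized compact Hermitian symmetric space is locally rigid among Bergman logarithmically flat metrics. We give a short proof that treats all such spaces, all invariant polarizations and all starting indices of the vanishing Bergman coefficients at once. It rests on one count: the $d$-th Taylor polynomial of $e^{-k\varphi}$ in $\varphi$ has degree $d$ in $k$, so it cannot cancel more than $d$ poles of an eigenvalue of the Berezin transform. The proof also gives a stability estimate with an explicit exponent.
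\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Logarithmic flatness and the rigidity problem}

Let $L$ be a holomorphic line bundle over a compact complex manifold $M$ of dimension $n$, with a Hermitian metric $h$ whose curvature $\omega=-\ii\pa\pp\log h$ is positive. We give $K_M$ the metric induced by $\omega$ and integrate against $\omega^n/n!$. If $\{e_i\}$ is an orthonormal basis of $H^0(M,L^k\otimes K_M)$, the Bergman function has the Tian--Yau--Zelditch expansion
\begin{equation}\label{eq:tyz}
\cB_k=\sum_i|e_i|^2\sim\Bigl(\frac{k}{2\pi}\Bigr)^n\sum_{j\ge0}a_jk^{-j}.
\end{equation}

The unit circle bundle $S\subset L^*$ is \emph{Bergman logarithmically flat} if, in Fefferman's expansion \cite{Fef74} of the Bergman kernel of the disk bundle, the coefficient of the logarithm vanishes to infinite order on $S$. Ebenfelt--Xiao--Xu \cite[Theorem~1.12]{EXXa} showed that this is equivalent to
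\begin{equation}\label{eq:flat}
a_j=0\qquad\text{for all }j\ge n+2.
\end{equation}
We recall the reason. Write $|v|^2=e^{-\tau}$ for $v\in L^*$. Expanding holomorphic top forms along the fibers shows that the Bergman kernel near $S$ is $\sum_k k\cB_ke^{-k\tau}$ times a smooth positive volume form. The sum $\sum_kk^{-i}e^{-k\tau}$ is meromorphic at $\tau=0$ for $i\le0$. For $i\ge1$ it differs from $(-1)^i\tau^{i-1}\log\tau/(i-1)!$ by a smooth function. So the Taylor coefficients in $\tau$ of the logarithmic term are nonzero multiples of $a_{n+2},a_{n+3},\ldots$.

Invariant metrics on Hermitian symmetric spaces of compact type are logarithmically flat \cite{EZ10}, and one may ask whether they have nontrivial flat deformations. For the Szeg\H{o} kernel, small deformations were excluded by Lu--Tian \cite{LT04} on $\mathbb{CP}^n$, and by Loi--Palmieri--Zuddas \cite{LPZ26} for K\"ahler--Einstein polarizations of spaces of compact type. There the linearized equations decide the question.

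For the Bergman kernel, the linearized equations can have solutions that do not come from automorphisms. Lu--Shi \cite{LS26} proved that rigidity holds nevertheless. They classify these solutions, with an answer that depends on the parity of a root multiplicity, and reduce the problem to a finite-dimensional analytic set. They then select a curve in this set and find an uncancelled pole along it, using a highest-weight analysis and an exact Cartan product formula for Toeplitz operators. Products require further arguments. The proof below needs none of these steps.

\subsection{The main results}

Let $M=T\times X$ be a connected compact Hermitian symmetric space of dimension $n$. Here $T$ is a complex torus and $X=\prod_iX_i$ is a product of irreducible spaces of compact type. Either $T$ or $X$ may be a point. Fix a polarization
\[
L=L_T\boxtimes L_X,\qquad L_X=\boxtimes_i\,\mathcal O_{X_i}(m_i),\qquad m_i\ge1.
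\]
Fix also a product metric $h_0$ whose curvature $\omega_0$ is translation-invariant on $T$ and invariant on each $X_i$. For a smooth real function $\varphi$, put $h_\varphi=h_0e^{-\varphi}$ and $\omega_\varphi=\omega_0+\ii\pa\pp\varphi$. When $\omega_\varphi>0$, we write $\cB_k(\varphi)$ and $a_j(\varphi)$ for the quantities \eqref{eq:tyz} of $h_\varphi$. Let $\operatorname{Aut}^0(M,L)$ be the identity component of the group of automorphisms of $M$ that lift to $L$.

\begin{theorem}[Lu--Shi]\label{thm:main}
For every integer $q\ge n+2$ there are integers $J\ge q$, $s\ge2$ and a number $\varepsilon>0$ with the following property. If $\varphi\in C^\infty(M,\R)$ satisfies
\[
\omega_\varphi>0,\qquad\|\varphi\|_{C^s}<\varepsilon,\qquad a_q(\varphi)=\cdots=a_J(\varphi)=0,
\]
then $h_\varphi=e^cF^*h_0$ for some $c\in\R$ and $F\in\operatorname{Aut}^0(M,L)$. In particular, this holds for small $\varphi$ whose circle bundle is Bergman logarithmically flat. If $M=T$, one can take $J=q$ and $F=\mathrm{id}$.
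\end{theorem}

The $C^{s,\alpha}$ norm dominates the $C^s$ norm. So the case $M=X_1$, $m_1=1$, $q=n+2$ gives the main theorem of Lu--Shi \cite[Theorem~1.3]{LS26}, and the general case gives their extensions \cite[Theorems~1.5 and~1.6]{LS26}.

We deduce Theorem~\ref{thm:main} from an inequality. Let $\Delta=-\operatorname{tr}_{\omega_0}\ii\pa\pp$, and let $\|f\|_s=\|(1+\Delta)^{s/2}f\|_{L^2}$ be the norm of the Sobolev space $L^2_s$. Let $\cS$ be the real span of the constants and the Hamiltonians of the Killing fields of $X$. Orthogonality always refers to $L^2(M,\omega_0)$.

\begin{theorem}\label{thm:estimate}
Let $d$ be the integer \eqref{eq:d}, which depends only on $(X,L_X)$. For every $q\ge n+2$ there are $J\ge q$ and $C>0$ such that, with $s=2J+n+3$,
\[
\|\varphi\|_s^d\le C\sum_{j=q}^J\|a_j(\varphi)\|_{s-2j-2}
\]
for all smooth real $\varphi\perp\cS$ with $\|\varphi\|_s$ sufficiently small. If $M=T$, one can take $J=q$.
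\end{theorem}

An estimate of this kind, in H\"older norms and with an unspecified exponent, is obtained in \cite[Corollary~11.3]{LS26} from rigidity and the \L ojasiewicz inequality.

\subsection{The organization of the proof}

The idea is to run the formula for the Bergman function backwards. Up to simple factors, $\cB_k(\varphi)$ is the symbol of the inverse of the Toeplitz operator $T_k(e^{-k\varphi})$. Its Taylor coefficients in $\varphi$ are rational in $k$, and flatness says that they have no poles far out on the negative axis. We show that composing operators creates no such poles. Hence the symbol of $T_k(e^{-k\varphi})$ itself has none. This symbol is the Berezin transform of $e^{-k\varphi}$, and on the spherical module with label $\bt$ the Berezin transform has about $|\bt|$ negative poles. Comparing degrees in $k$, we find that $\varphi^d$ has, to leading order, no components with $|\bt|$ much larger than $d$. Only the elements of $\cS$ have this property.

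Section~\ref{sec:pre} collects the background. Section~\ref{sec:obstruction} carries out the pole count, and proves Theorem~\ref{thm:estimate} on finite sums of spherical modules. Section~\ref{sec:elliptic} shows that a small solution lies in such a sum up to an error of order $d+1$. Section~\ref{sec:proof} combines the two statements.

\medskip
\noindent\textbf{Sources.} Apart from textbook facts, the proof uses the standard properties of \eqref{eq:tyz} and Zhang's formula for the Berezin transform, all stated in Section~\ref{sec:pre}. It uses no result of \cite{LS26}, but it borrows several ideas. The scheme of linearizing, normalizing by automorphisms and applying an elliptic estimate goes back to \cite{LT04}. The poles of Zhang's eigenvalues are the source of rigidity in both \cite{LPZ26} and \cite{LS26}. From \cite{LS26} we take the identity \eqref{eq:gram}, the plan of seeking an obstruction in its higher Taylor coefficients, and the use of an essential singularity on the torus. Their Lemmas~2.14 and~10.2 are the closest precursors of Lemma~\ref{lem:power} and of our inversion step. The product of symbols is due to Berezin \cite{Ber74}. Its rational dependence on $k$ goes back to Cahen--Gutt--Rawnsley \cite{CGR93}; see also Karabegov \cite{Kar98}. What is new here is the degree count in Proposition~\ref{prop:obstruction}, and the direct estimate that it makes possible.

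\section{Preliminaries}\label{sec:pre}

This section recalls the Bergman coefficients, the spherical decomposition and the symmetries of the problem. From now on $q\ge n+2$ is fixed, and $C$ denotes constants that may change from line to line.

\subsection{The Bergman coefficients}

We use two facts about the expansion \eqref{eq:tyz}.
\begin{itemize}
\item[(E1)] We have $a_0=1$, and $a_j$ is a universal polynomial in the curvature of $\omega$ and its covariant derivatives of order at most $2j-2$. See \cite[Theorems~4.1.1 and~4.1.2]{MM07}, applied with the twisting bundle $K_M$, and also \cite{Lu00}.
\item[(E2)] For a smooth finite-dimensional family of metrics, the expansion can be differentiated term by term in the parameters \cite[Theorems~1.1 and~1.3]{DLM06}.
\end{itemize}
Put $\rho_\varphi=\omega_\varphi^n/\omega_0^n$. By (E1), $a_j(\varphi)$ is locally a polynomial, with smooth coefficients, in $1/\rho_\varphi$ and the derivatives of $\varphi$ of order at most $2j+2$. Since $L^2_s$ is a Banach algebra for $s>n$,
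\begin{equation}\label{eq:smooth}
a_j\colon L^2_s\longrightarrow L^2_{s-2j-2}\quad\text{is smooth near }0\text{ when }s>n+2j+2.
\end{equation}
This map commutes with the holomorphic isometries of $\omega_0$. Its derivative at $0$ is a differential operator, which we denote by $\cP_j$.

Give $\cH_k=H^0(M,L^k\otimes K_M)$ the inner product $\langle\,,\rangle$ of $h_0$, and let $\{e_i\}$ be an orthonormal basis. Write $(\,,)$ for pointwise inner products. For large $k$, the Toeplitz operator of a function $f$, the symbol of an operator $A$ on $\cH_k$, and the Berezin transform are defined by
\[
\langle T_k(f)\xi,\eta\rangle=\langle f\xi,\eta\rangle,\qquad
\sigma_k(A)=\frac{1}{\cB_k(0)}\sum_i(Ae_i,e_i),\qquad B_k=\sigma_k\circ T_k.
\]
The same definitions apply to any very ample Hermitian line bundle. The map $\sigma_k$ is injective: the integral kernel of $A$ is holomorphic in one variable and antiholomorphic in the other, so it is determined by its values on the diagonal.

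Passing from $h_0$ to $h_\varphi$ multiplies the pointwise metric on $L^k\otimes K_M$ by $e^{-k\varphi}/\rho_\varphi$, and the volume form by $\rho_\varphi$. The new inner product is therefore $\langle T_k(e^{-k\varphi})\,\cdot,\cdot\rangle$. Taking the $e_i$ to be eigenvectors of this operator, we get
\begin{equation}\label{eq:gram}
\cB_k(\varphi)=\cB_k(0)\,\rho_\varphi^{-1}e^{-k\varphi}\,\sigma_k\bigl(T_k(e^{-k\varphi})^{-1}\bigr).
\end{equation}
The derivative of \eqref{eq:gram} at $\varphi=0$ is
\begin{equation}\label{eq:first}
D\cB_k(0)=\cB_k(0)\,(kB_k-k+\Delta).
\end{equation}

\subsection{Spherical modules and the Berezin transform}

Consider first an irreducible space $Y$ of compact type, with rank $r$, genus $p$ and root multiplicity $a$. Then $K_Y=\mathcal O_Y(-p)$, and the numbers $c_\nu=a(\nu-1)/2$, for $1\le\nu\le r$, satisfy $0\le2c_\nu\le p-2$. Let $\gamma_1,\ldots,\gamma_r$ be Harish-Chandra's strongly orthogonal positive noncompact roots, with $\gamma_1$ the highest root.

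\begin{theorem}[{\cite[Proposition~3.1 and Theorem~3.6]{Zha98}}]\label{thm:zhang}
Under the connected isometry group, $L^2(Y)$ is the orthogonal sum of pairwise inequivalent irreducible modules $\cV_\bt$. They are indexed by the integer sequences $t_1\ge\cdots\ge t_r\ge0$, and $\cV_\bt$ has highest weight $\sum_\nu t_\nu\gamma_\nu$. For $m\ge1$, the Berezin transform of $\mathcal O_Y(m)$ acts on $\cV_\bt$ by the scalar
\[
\prod_{\nu=1}^r\prod_{l=0}^{t_\nu-1}\frac{m+c_\nu-l}{m+p-c_\nu+l}.
\]
\end{theorem}

Now write $X$ as a homogeneous space of the simply connected cover $G$ of its connected isometry group. Taking tensor products gives $L^2(X)=\widehat\bigoplus_\bt\cV_\bt$, where $\bt=(t_\nu)$ lists the labels of all the factors one after another. Put $|\bt|=\sum_\nu t_\nu$. Each index $\nu$ keeps its number $c_\nu$, and we write $p_\nu$ and $m_\nu$ for the genus and the degree $m_i$ of its factor. The Berezin transform of $L_X^k\otimes K_X$ then acts on $\cV_\bt$ by
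\begin{equation}\label{eq:b}
b_\bt(k)=\prod_\nu\prod_{l=0}^{t_\nu-1}\frac{m_\nu k-p_\nu+c_\nu-l}{m_\nu k-c_\nu+l}.
\end{equation}
By homogeneity, the Bergman function of $L_X^k\otimes K_X$ is a constant $H(k)$. It is the dimension of the space of sections divided by the volume, so it is a polynomial in $k$ for large $k$.

Let $\cF$ be the algebraic direct sum of the $\cV_\bt$. Viewed on $M$, it consists of the smooth $T$-invariant functions whose $G$-translates span a finite-dimensional space. Hence every multilinear operation on smooth functions that commutes with $T\times G$ preserves $\cF$. This applies to the pointwise product and to the Taylor coefficients of $\varphi\mapsto\rho_\varphi$ and $\varphi\mapsto a_j(\varphi)$.

For $N\ge1$, the functions $(u,v)$ with $u,v\in H^0(X,L_X^N)$ span the range of the symbol map of $L_X^N$. The Toeplitz map is a constant multiple of the adjoint of the symbol map, so this is also the range of the Berezin transform of $L_X^N$. The scalar in Theorem~\ref{thm:zhang} is nonzero exactly when $t_1\le m$. Therefore
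\begin{equation}\label{eq:level}
\operatorname{span}\{(u,v):u,v\in H^0(X,L_X^N)\}=\bigoplus_{t_\nu\le m_\nu N\text{ for all }\nu}\cV_\bt.
\end{equation}

On $T$, the Bergman kernel of $L_T^k$ is the periodization of the Bargmann--Fock kernel, whose norm is $(k/2\pi)^{\dim T}e^{-k|z-w|^2/2}$ in flat coordinates. Up to $O(k^{-\infty})$, the Bergman function is thus $(k/2\pi)^{\dim T}$, and the Berezin transform is the heat operator $e^{-\Delta/k}$. Bergman functions are multiplicative on products. Hence $a_j(0)=0$ for $j>n$, and for a potential pulled back from $X$ the coefficients $a_j$ are the same on $M$ as on $X$.

\subsection{The symmetry directions}

For $A\in\mathfrak g=\operatorname{Lie}G$, the element $F_A=\exp(\ii A)$ of $G^\C$ acts on $(X,L_X)$, and hence on $(M,L)$. For $c\in\R$, define $\Psi_\varphi(A,c)$ by $e^{-c}F_A^*h_\varphi=h_0e^{-\Psi_\varphi(A,c)}$. Then
\[
\Psi_\varphi(A,c)=\Psi_0(A,c)+\varphi\circ F_A.
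\]
The derivative of $\Psi_0$ at the origin sends $(A,c)$ to $c$ plus a fixed nonzero multiple of the moment map of $A$. It is an equivariant isomorphism $\mathfrak g\oplus\R\to\cS$. The adjoint representation of each factor has highest weight $\gamma_1$, so
\begin{equation}\label{eq:S}
\cS\otimes\C=\bigoplus_{|\bt|\le1}\cV_\bt.
\end{equation}

\begin{lemma}\label{lem:slice}
Let $s\ge1$. If $\|\varphi\|_{C^s}$ is small, there is a pair $(A,c)$ with $\Psi_\varphi(A,c)\perp\cS$, and $\|\Psi_\varphi(A,c)\|_{C^s}\to0$ as $\|\varphi\|_{C^s}\to0$.
\end{lemma}

\begin{proof}
Let $\Pi_\cS$ be the orthogonal projection onto $\cS$. The map $\Pi_\cS\Psi_0\colon\mathfrak g\oplus\R\to\cS$ vanishes at the origin and is a local diffeomorphism there. As $\|\varphi\|_{C^1}\to0$, the map $\Pi_\cS\Psi_\varphi$ converges to it in $C^1$ near the origin. So $\Pi_\cS\Psi_\varphi$ has a zero $(A,c)$ that tends to the origin. Then both $\Psi_0(A,c)$ and $\varphi\circ F_A$ tend to $0$ in $C^s$.
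\end{proof}

The directions transverse to $\cS$ are detected by their powers.

\begin{lemma}\label{lem:power}
Let $\psi\in\cF$ be nonzero and orthogonal to $\cS$. For every $d\ge1$, the function $\psi^d$ has a nonzero component in some $\cV_\bt$ with $|\bt|\ge2d$.
\end{lemma}

\begin{proof}
Let $Z$ be the element of the Cartan subalgebra of $\mathfrak g^\C$ on which the compact roots vanish and the positive noncompact roots equal $1$. By Theorem~\ref{thm:zhang}, the largest eigenvalue of $Z$ on $\cV_\bt$ is $|\bt|$.

Let $e$ be the largest value of $|\bt|$ among the components of $\psi$. By \eqref{eq:S}, $e\ge2$. The translates of a nonzero vector span $\cV_\bt$. So after replacing $\psi$ by a $G$-translate, we may assume that its component $u$ in the $e$-eigenspace of $Z$ is nonzero. All its other $Z$-components have smaller eigenvalues. Since $Z$ is a derivation, the component of $\psi^d$ with eigenvalue $de$ is $u^d\ne0$. Thus $\psi^d$ has a component with $|\bt|\ge de$.
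\end{proof}

\section{The nonlinear obstruction}\label{sec:obstruction}

In this section we prove Theorem~\ref{thm:estimate} for potentials in a finite-dimensional subspace of $\cF$. Such potentials are pulled back from $X$, so we may assume throughout that $M=X$.

Choose $\kappa\ge1$ such that the polynomial $H$ has no zero in $(-\infty,-\kappa]$. Let $R\subset\C(k)$ be the ring of rational functions with no pole in $(-\infty,-\kappa]$. It contains $k$, $1/k$ and $1/H$.

\subsection{The product of symbols}

\begin{lemma}\label{lem:star}
Let $f,g\in\cF$. For large $k$, they are the symbols of unique operators $\hat f_k,\hat g_k$ on $\cH_k$. There is an element $f*g\in R\otimes\cF$ whose value at every large integer $k$ is $\sigma_k(\hat f_k\hat g_k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:level} and linearity, we may take $f=(u,v)$ and $g=(u',v')$ with $u,v,u',v'\in H^0(X,L^N)$. Let $U,V,U',V'\colon\cH_{k-N}\to\cH_k$ be multiplication by these sections. For every operator $A$ on $\cH_{k-N}$,
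\begin{equation}\label{eq:shift}
H(k)\,\sigma_k(UAV^*)=H(k-N)\,(u,v)\,\sigma_{k-N}(A).
\end{equation}
Indeed, for $A=\langle\cdot,\eta\rangle\xi$ both sides equal $(u\xi,v\eta)$. Taking $A=1$ gives $\hat f_k=\frac{H(k)}{H(k-N)}UV^*$, and likewise for $g$. By definition, $V^*U'=T_{k-N}((u',v))$. Applying \eqref{eq:shift} again, we obtain
\[
\sigma_k(\hat f_k\hat g_k)=\frac{H(k)}{H(k-N)}\,(u,v')\,B_{k-N}\bigl((u',v)\bigr).
\]
The first factor lies in $R$. By \eqref{eq:level}, the last factor involves only the functions $b_\bt(k-N)$ with $t_\nu\le m_\nu N$. Their poles are among the points $N+(c_\nu-l)/m_\nu$ with $l<m_\nu N$, and all these points are positive.
\end{proof}

Extend $*$ bilinearly over $\C(k)$ to $\C(k)\otimes\cF$. It is associative with unit $1$, because this is true at every large integer $k$. The lemma says that $R\otimes\cF$ is a subalgebra. Let $B$ be the $\C(k)$-linear operator on $\C(k)\otimes\cF$ that acts on $\cV_\bt$ by $b_\bt$.

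\subsection{Counting poles}

Set
\begin{equation}\label{eq:d}
d=1+\sum_\nu\lceil c_\nu+\kappa m_\nu\rceil.
\end{equation}
The numerator of \eqref{eq:b} has only positive zeros. The factor of the denominator indexed by $(\nu,l)$ vanishes in $(-\infty,-\kappa]$ as soon as $l\ge c_\nu+\kappa m_\nu$. Hence $b_\bt$ has at least $|\bt|-(d-1)$ poles in that half-line, counted with multiplicity. If $|\bt|\ge2d$, there are more than $d$ of them. Consequently,
\begin{equation}\label{eq:count}
|\bt|\ge2d,\quad P\in\C[k],\quad\deg P\le d,\quad b_\bt P\in R\qquad\Longrightarrow\qquad P=0.
\end{equation}

\begin{proposition}\label{prop:obstruction}
Let $W\subset\cF$ be a finite-dimensional space of real functions orthogonal to $\cS$. There are $J\ge q$ and $C>0$ such that every sufficiently small $\psi\in W$ satisfies
\[
\|\psi\|_0^d\le C\sum_{j=q}^J\|a_j(\psi)\|_0.
\]
\end{proposition}

\begin{proof}
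Write $\psi=\sum_iy_if_i$ in a basis of $W$, and let $\fm\subset\C[y]$ be the ideal generated by the $y_i$. We regard Taylor polynomials of order $d$ in $y$ as having coefficients in the finite-dimensional algebra $\Lambda=\C[y]/\fm^{d+1}$. Coordinates on $\cF$ refer to an orthonormal basis adapted to the $\cV_\bt$.

\smallskip
\emph{Step 1: the Taylor polynomial of the Bergman function.} The Taylor polynomials of $e^{-k\psi}$ and $\rho_\psi$ are
\[
E=\sum_{i=0}^d\frac{(-k\psi)^i}{i!}\in\Lambda\otimes\C[k]\otimes\cF\qquad\text{and}\qquad\rho\in\Lambda\otimes\cF.
\]
Both equal $1$ modulo $\fm$, so they have pointwise inverses in $\Lambda\otimes\C[k]\otimes\cF$. The symbol of $T_k(E)$ is $BE$, which also equals $1$ modulo $\fm$. Its inverse for the product $*$ is
\[
Q=\sum_{i=0}^d(1-BE)^{*i}\in\Lambda\otimes\C(k)\otimes\cF.
\]
By the Neumann series, $Q$ is the symbol of $T_k(E)^{-1}$ for large $k$. So \eqref{eq:gram} shows that the Taylor polynomial of $\cB_k(\psi)$ is $H\rho^{-1}EQ$, a rational function of $k$. Let $A_j\in\Lambda\otimes\cF$ be the Taylor polynomial of $a_j(\psi)$. By (E2), the Laurent expansion of this rational function at infinity is
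\begin{equation}\label{eq:laurent}
H\rho^{-1}EQ=\Bigl(\frac k{2\pi}\Bigr)^{\dim X}\sum_{j\ge0}A_jk^{-j}.
\end{equation}

\smallskip
\emph{Step 2: imposing the equations.} Let $I\subset\Lambda$ be the ideal generated by the coordinates of all $A_j$ with $j\ge q$. Since $\Lambda$ is finite-dimensional, the coordinates of $A_q,\ldots,A_J$ generate $I$ for some $J$.

We now work over $\bar\Lambda=\Lambda/I$. There the series \eqref{eq:laurent} terminates, so $H\rho^{-1}EQ$ is a Laurent polynomial in $k$. Multiplying pointwise by $\rho E^{-1}/H$ gives $Q\in\bar\Lambda\otimes R\otimes\cF$. By Lemma~\ref{lem:star}, the $*$-inverse of $Q$ lies in the same space:
\[
BE=\sum_{i=0}^d(1-Q)^{*i}\in\bar\Lambda\otimes R\otimes\cF.
\]
Let $|\bt|\ge2d$, and choose a basis of $\bar\Lambda$. Each coordinate of the $\cV_\bt$-component of $E$ is a polynomial $P(k)$ of degree at most $d$. We have just shown that $b_\bt P\in R$, so $P=0$ by \eqref{eq:count}. The coefficient of $k^d$ in $E$ is $(-\psi)^d/d!$. Writing $\Pi'$ for the projection onto the sum of the $\cV_\bt$ with $|\bt|\ge2d$, we conclude that all coordinates of $\Pi'(\psi^d)$ lie in $I$.

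\smallskip
\emph{Step 3: the inequality.} Each of the finitely many nonzero coordinates of $\Pi'(\psi^d)$ is thus a $\C[y]$-linear combination of coordinates of $A_q,\ldots,A_J$ and monomials of degree $d+1$. By Taylor's theorem, for small real $y$,
\[
\|\Pi'(\psi^d)\|_0\le C\|\psi\|_0^{d+1}+C\sum_{j=q}^J\|a_j(\psi)\|_0.
\]
The left side is continuous and homogeneous of degree $d$ on $W$. By Lemma~\ref{lem:power} it vanishes only at $0$, so it is at least $C^{-1}\|\psi\|_0^d$. For small $\psi$, the term $C\|\psi\|_0^{d+1}$ can be absorbed.
\end{proof}

\section{Elliptic reduction}\label{sec:elliptic}

We return to $M=T\times X$ and show that small solutions are close to a fixed finite-dimensional subspace of $\cF$. Let $W_\mu$ be the span of the real eigenfunctions of $\Delta$ on $X$ with eigenvalue at most $\mu$, pulled back to $M$. These spaces are finite-dimensional, and their union is the space of real functions in $\cF$. The orthogonal projection $\Pi_\mu$ onto $W_\mu$ is orthogonal for every Sobolev norm.

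\subsection{The linearized coefficients}

\begin{lemma}\label{lem:linear}
Each $\cP_j$ commutes with $\Pi_\mu$. There are $J_0\ge q$ and $\mu_0$ such that $\cS\subset W_{\mu_0}$ and, for every $s$,
\[
\|f\|_s\le C_s\sum_{j=q}^{J_0}\|\cP_jf\|_{s-2j-2}\qquad\text{for all smooth real }f\perp W_{\mu_0}.
\]
If $M=T$, one can take $J_0=q$.
\end{lemma}

\begin{proof}
The space $L^2(M)$ is the orthogonal sum of the spaces $\chi\cV_\bt$, where $\chi$ runs over the characters of $T$. Write $\Delta\chi=\lambda_\chi\chi$. By Schur's lemma, $\Delta$ acts on $\chi\cV_\bt$ by a scalar $\lambda$. By \eqref{eq:first} and (E2), $\cP_j$ acts on it by the scalar $\theta_j$ defined by the expansion at infinity
\begin{equation}\label{eq:theta}
\sum_{j\ge0}\theta_jk^{-j}=\Bigl(\frac{2\pi}k\Bigr)^{\dim X}H(k)\,\bigl(ke^{-\lambda_\chi/k}b_\bt(k)-k+\lambda\bigr).
\end{equation}
This proves the first assertion. The factor in front of the last parenthesis is $1+O(1/k)$ and does not depend on $(\chi,\bt)$.

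Write $\log(e^{-\lambda_\chi/k}b_\bt(k))=\sum_{i\ge1}\beta_ik^{-i}$. Formula \eqref{eq:b} gives
\[
\beta_1=-\lambda_\chi-\sum_\nu\frac{t_\nu(t_\nu-1+p_\nu-2c_\nu)}{m_\nu},\qquad\beta_i=O(|\bt|^{i+1})\quad(i\ge2).
\]
Since $a_0=1$, we have $\theta_0=0$, that is, $\beta_1=-\lambda$. Hence $|\bt|^2=O(\lambda)$, and $\beta_i=O(\lambda^{i-1/2})$ for $i\ge2$. Exponentiating and substituting in \eqref{eq:theta}, we find
\[
\theta_q=\frac{(-\lambda)^{q+1}}{(q+1)!}+O(\lambda^{q+1/2})\qquad(\lambda\to\infty).
\]
So $|\theta_q|\ge C^{-1}(1+\lambda)^{q+1}$ for all but finitely many pairs $(\chi,\bt)$.

Choose $\mu_0$ so that $W_{\mu_0}\otimes\C$ contains $\cS$ and the exceptional spaces with $\chi=1$. For an exceptional pair with $\chi\ne1$, the right side of \eqref{eq:theta} has an essential singularity at $k=0$. It is therefore not a Laurent polynomial, and $\theta_j\ne0$ for some $j\ge q$. Take $J_0$ at least as large as these finitely many indices. The estimate follows by Parseval's identity.

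If $M=T$, then $\theta_q=(-\lambda)^{q+1}/(q+1)!$ exactly, so no pair with $\chi\ne1$ is exceptional.
\end{proof}

\subsection{Finite-dimensional approximation}

\begin{proposition}\label{prop:approx}
For every $i\ge0$ there is $\mu_i\ge\mu_0$ with the following property. For each $s>n+2J_0+2$ there is $C>0$ such that every smooth real $\varphi$ with $\|\varphi\|_s$ sufficiently small satisfies
\[
\|\varphi-\Pi_{\mu_i}\varphi\|_s\le C\bigl(\|\varphi\|_s^{i+1}+r_0\bigr),\qquad r_0=\sum_{j=q}^{J_0}\|a_j(\varphi)\|_{s-2j-2}.
\]
\end{proposition}

\begin{proof}
The case $i=0$ is trivial. Assume the statement for $i-1$, and put $\psi=\Pi_{\mu_{i-1}}\varphi$. For $q\le j\le J_0$, the map $\cN_j=a_j-\cP_j$ and its derivative vanish at $0$. By \eqref{eq:smooth} and the induction hypothesis,
\[
\|\cN_j(\varphi)-\cN_j(\psi)\|_{s-2j-2}\le C\|\varphi\|_s\|\varphi-\psi\|_s\le C\bigl(\|\varphi\|_s^{i+1}+r_0\bigr).
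\]
The Taylor polynomial of order $i$ of $\cN_j$ on $W_{\mu_{i-1}}$ has finitely many coefficients, and they lie in $\cF$. Choose $\mu_i\ge\mu_{i-1}$ so that $W_{\mu_i}$ contains them for all $q\le j\le J_0$. This choice does not depend on $s$. Then
\[
\|(1-\Pi_{\mu_i})\cN_j(\psi)\|_{s-2j-2}\le C\|\varphi\|_s^{i+1}.
\]
Now apply Lemma~\ref{lem:linear} to $f=(1-\Pi_{\mu_i})\varphi$, using
\[
\cP_jf=(1-\Pi_{\mu_i})\bigl(a_j(\varphi)-\cN_j(\varphi)\bigr).\qedhere
\]
\end{proof}

\section{Local rigidity}\label{sec:proof}

It remains to compare Propositions~\ref{prop:obstruction} and~\ref{prop:approx}.

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Let $\mu_d$ be given by Proposition~\ref{prop:approx}, and put $W=W_{\mu_d}\cap\cS^\perp$. Choose $J\ge J_0$ so that Proposition~\ref{prop:obstruction} holds for $W$, and set $s=2J+n+3$. If $M=T$, then $W=0$ and we take $J=J_0=q$.

Let $\varphi\perp\cS$ be small in $L^2_s$, and put
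\[
r=\sum_{j=q}^J\|a_j(\varphi)\|_{s-2j-2},\qquad\psi=\Pi_{\mu_d}\varphi\in W.
\]
All norms on $W$ are equivalent, and the maps \eqref{eq:smooth} are Lipschitz near $0$. So Proposition~\ref{prop:obstruction} gives
\[
\|\psi\|_s^d\le C\sum_{j=q}^J\|a_j(\psi)\|_0\le C\bigl(r+\|\varphi-\psi\|_s\bigr).
\]
Since $\|\varphi-\psi\|_s\le1$, Proposition~\ref{prop:approx} now yields
\[
\|\varphi\|_s^d\le C\bigl(\|\psi\|_s^d+\|\varphi-\psi\|_s\bigr)\le C\bigl(r+\|\varphi\|_s^{d+1}\bigr).
\]
For small $\varphi$ the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $J$ and $s$ from Theorem~\ref{thm:estimate}. If $\varepsilon$ is small, Lemma~\ref{lem:slice} gives a potential $\tilde\varphi=\Psi_\varphi(A,c)\perp\cS$ that is small in $C^s$, and hence in $L^2_s$. We have $\omega_{\tilde\varphi}=F_A^*\omega_\varphi$, so (E1) gives $a_j(\tilde\varphi)=a_j(\varphi)\circ F_A=0$ for $q\le j\le J$. By Theorem~\ref{thm:estimate}, $\tilde\varphi=0$. This means that
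\[
h_\varphi=e^c(F_A^{-1})^*h_0.
\]
If $M=T$, then $G$ is trivial and $F_A=\mathrm{id}$. The statement on logarithmic flatness follows from \eqref{eq:flat}.
\end{proof}

\section{Further discussion}

The proof does not determine the common kernel of the operators $\cP_j$; that kernel is computed in \cite[Theorem~1.4 and Proposition~10.1]{LS26}. The exponent \eqref{eq:d} is independent of $q$, but we do not claim that it is optimal. Finally, the argument uses Taylor expansions at $h_0$ throughout, so it does not address the global rigidity conjectured in \cite[Conjecture~11.2]{LS26}.

\end{document}
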